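\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\sqrt{\mathcal L}}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}{\mathfrak n}
\newcommand{\NM}{\mathfrak N}
\newcommand{\vep}{\varepsilon}

\title[Spectral multipliers on Sobolev spaces]
{A characterisation of the spectral multipliers on\\ $L^1$ Sobolev spaces of the Heisenberg group}
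\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq2$ and $N\geq1$ we determine all functions of the sublaplacian which are bounded on the homogeneous Sobolev space $\mathring W^{N,1}(\He^n)$. The criterion is an explicit condition on the one dimensional Fourier transform of the multiplier, and no regularity is assumed beforehand. It shows that the wave multiplier of critical order, which is unbounded on $L^1(\He^n)$, is bounded on all these spaces. On $\He^1$ the condition remains necessary, but for $N=1$ it is not sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

The purpose of this article is to decide exactly which functions of the sublaplacian act on the $L^1$ Sobolev spaces of the Heisenberg group. For $1<p<\infty$ the Sobolev space $W^{N,p}(\R^d)$ has the same Fourier multipliers as $L^p(\R^d)$. Poornima \cite{P} found that this breaks down for $p=1$ and $d\geq 2$, where there are multipliers which do not come from finite measures. The obvious candidates, the singular integrals, are nevertheless excluded by the following result \cite{BP}.

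\begin{theorem}[Bonami--Poornima]
A Fourier multiplier of $\mathring W^{N,1}(\R^d)$ which is homogeneous of degree zero is constant.
\end{theorem}

Kazaniecki and Wojciechowski \cite{KW} went on to prove that all multipliers of $\mathring W^{1,1}(\R^d)$ are continuous. On the Heisenberg group $\He^n$, an abstract description of the multipliers of $W^{N,1}$ was given in \cite{JRV}. Basak, Garg and Thangavelu \cite{BGT} proved analogues of the Bonami--Poornima theorem for Weyl multipliers and for a class of Fourier multipliers on $\He^n$. The question behind these works is how to recognise a multiplier of $\mathring W^{N,1}$. We answer it for the most studied class of Fourier multipliers on $\He^n$, the spectral multipliers.

Let $\cL=-\sum_{i=1}^{2n}X_i^2$ be the left invariant sublaplacian and let $F$ be a bounded even Borel function on $\R$. Under the group Fourier transform, $F(\sL)$ is multiplication on the right by $F(\sqrt{H(\lambda)})$, where $H(\lambda)$ is the scaled Hermite operator. We write $\nabla^Nf$ for the collection of all $X_If=X_{i_1}\cdots X_{i_N}f$, and $\|F\|_{\mathcal M_N}$ for the best constant in
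$$\|\nabla^NF(\sL)f\|_1\leq C\|\nabla^Nf\|_1,\qquad f\in C_c^\infty(\He^n).$$
Fix an even function $0\leq\eta\in C_c^\infty(\{1/2<|\lambda|<2\})$ with $\sum_{j\in\Z}\eta(2^{-j}\lambda)=1$ for $\lambda\neq0$. Let $\kappa$ and $\kappa_j$ be the inverse Fourier transforms on $\R$ of $F$ and $F\eta(2^{-j}\cdot)$, and put
\begin{equation}\label{norm}
[F]=\|\kappa\|_{M(\R)}+\sup_{j\in\Z}\int_\R|\kappa_j(\tau)|\,(1+2^j|\tau|)^n\,d\tau .
\end{equation}
The first term is infinite unless $\kappa$ is a finite measure. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq2$ and $N\geq1$. Then $F(\sL)$ is bounded on $\mathring W^{N,1}(\He^n)$ if and only if $[F]<\infty$. Moreover, $\|F\|_{\mathcal M_N}\approx[F]$, with constants independent of $F$.
\end{theorem}

In particular the answer does not depend on $N$. To place the theorem, recall that M\"uller and Stein \cite{MSt} and Hebisch \cite{He} proved the $L^p$ boundedness of $F(\sL)$, $1<p<\infty$, under the condition
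\begin{equation}\label{horm}
\sup_{r>0}\|\eta F(r\,\cdot)\|_{W^{s,2}(\R)}<\infty\quad\text{for some }s>n+\tfrac12 .
\end{equation}
M\"uller and Seeger \cite{MS} obtained the sharp fixed time estimates for the wave equation. At $p=1$ they showed that $(1+\cL)^{-n/2}e^{i\sL}$ maps a local Hardy space into $L^1$. They also proved that $F(\sL)$ is of weak type $(1,1)$ under a logarithmic strengthening of the second condition in \eqref{norm}. For recent sufficient conditions depending on $p$, see \cite{MNSS}. Theorem \ref{main} is closer in spirit to the characterisation by Heo, Nazarov and Seeger \cite{HNS} of the radial multipliers of $L^p(\R^d)$, for $d\geq4$ and $p$ near $1$. It has the following consequences.

\begin{corollary}\label{cor}
Let $n\geq2$ and $N\geq1$.
\begin{enumerate}
\item If $F$ satisfies \eqref{horm}, then $F(\sL)$ is bounded on $\mathring W^{N,1}(\He^n)$ if and only if $F$ agrees almost everywhere with the Fourier transform of a finite measure on $\R$.
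\item The operators $(1+\cL)^{-n/2}e^{i\sL}$ and $(1+\cL)^{-\alpha(2n+1)/4}e^{i\cL^{\alpha/2}}$, $\alpha>0$, are bounded on $\mathring W^{N,1}(\He^n)$ and on $W^{N,1}(\He^n)$. The first of them is not bounded on $L^1(\He^n)$.
\end{enumerate}
\end{corollary}

The restriction on the dimension in Theorem \ref{main} cannot be removed.

\begin{theorem}\label{one}
On $\He^1$ one still has $[F]\lesssim\|F\|_{\mathcal M_N}$. However, there is an $F$ with $[F]<\infty$ such that $F(\sL)$ is unbounded on $\mathring W^{1,1}(\He^1)$.
\end{theorem}

The second term in \eqref{norm} controls each dyadic piece of $F(\sL)$ on $L^1$, with no decay in $j$, so the difficulty lies in adding up the pieces. By the coarea formula we may apply them to the indicator function of a set $E$. At each location and scale, either $E$ has a substantial boundary, or one of $E$ and $E^c$ consists of small fragments. In the first case we compare $E$ with a vertical half-space, on which the operator acts through the measure $\kappa$, and we bound the error by a weighted energy estimate. In the second case the gain comes from the Radon transform over complex hyperplanes. Both cases use a square summability theorem for the distance of $E$ from vertical half-spaces.

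For intrinsic Lipschitz graphs, such a theorem is due to Chousionis, Li and Young \cite{CLY}. It is closely related to the vertical perimeter inequality of Naor and Young \cite{NY}. We prove the version needed here by combining the idea of non-monotonicity, due to Cheeger, Kleiner and Naor \cite{CK,CKN}, with an excess decay argument in the manner of De Giorgi. Anisotropic rescalings similar to ours occur in the recent work of Verzellesi \cite{V}. The treatment of a radial kernel as a superposition of spherical measures follows \cite{HNS}. Besides standard facts, we use two results without proof: the $L^1$ wave estimate of \cite{MS} and the classification of monotone sets from \cite{NY}.

\medskip\noindent\textbf{Organisation of the paper:} Section \ref{sec-prelim} collects the background, and Section \ref{sec-nec} proves that $[F]<\infty$ is necessary. The geometric theorem is proved in Section \ref{sec-geo} and the two analytic estimates in Section \ref{sec-wave}. They are combined in Section \ref{sec-suff} to give Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{one} is proved in Section \ref{sec-one}.

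\medskip\noindent\textbf{Notations:} Implicit constants in $\lesssim$ and $\approx$ may depend on $n$, $N$ and fixed auxiliary functions. For a ball $B$, the concentric ball with $a$ times the radius is $aB$. We assume $n\geq2$ in Sections \ref{sec-geo}--\ref{sec-suff}.

\section{Preliminaries and basic results}\label{sec-prelim}

\subsection{The Heisenberg group}
We realise $\He^n$ as $\R^{2n}\times\R$ with the product
$$(z,t)(w,s)=\big(z+w,\,t+s+\tfrac12\omega(z,w)\big),\qquad \omega(z,w)=\sum_{i=1}^n(z_{n+i}w_i-z_iw_{n+i}),$$
and identify $v\in\R^{2n}$ with $(v,0)$. With $T=\partial_t$ we have $X_i=\partial_i+\frac12z_{n+i}T$, $X_{n+i}=\partial_{n+i}-\frac12z_iT$ and $[X_i,X_{n+i}]=-T$. The dilations are $\delta_r(z,t)=(rz,r^2t)$, and $Q=2n+2$. Balls $B(x,r)$ refer to the left invariant Carnot--Carath\'eodory distance $d$. For a function $\psi$ on $\He^n$ we put $\psi_j=2^{jQ}\psi\circ\delta_{2^j}$.

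The right invariant fields satisfy $X_i=\tilde X_i\pm z_{i'}T$, where $i'=i\pm n$. Since $X_i(f*\psi)=f*X_i\psi$ and $X_if*\psi=f*\tilde X_i\psi$, we obtain
\begin{equation}\label{move}
X_i(f*\psi_j)=X_if*\psi_j\pm2^{-j}\,Tf*(z_{i'}\psi)_j=\sum_{a=1}^{2n}X_af*(\psi^{ia})_j .
\end{equation}
In the last step $T$ is written as a commutator. The $\psi^{ia}$ arise from $\psi$ by fixed differential operators with polynomial coefficients. In particular, convolution on the right with the dilates of a Schwartz function is uniformly bounded on $\mathring W^{N,1}$.

The perimeter $P(E)$ of a set $E$ is the total variation of $\nabla\one_E$. It satisfies $\|\one_E(\cdot\,v)-\one_E\|_1\leq|v|P(E)$. For real $g\in C_c^\infty$, the coarea formula reads
\begin{equation}\label{coarea}
\|\nabla g\|_1=\int_0^\infty\big(P(\{g>s\})+P(\{g<-s\})\big)\,ds .
\end{equation}

\begin{remark}
The Fourier multipliers $T_m$ in \cite{BGT} act on the other side, so that they commute with right translations. On that side one finds only measures. Indeed, suppose $\|X_1^NT_mf\|_1\leq C\|f\|_{W^{N,1}}$. Conjugation by the right translation by $\exp(sX_{n+1})$ replaces $X_1$ by $X_1\pm sT$ and fixes the other fields. Letting $s\to\infty$ gives $\|T_mT^Nf\|_1\lesssim\|T^Nf\|_1$. Take for $T^Nf$ the $N$th difference in $t$ of some $u\in C_c^\infty$, and let the step tend to infinity. Then $\|T_mu\|_1\lesssim\|u\|_1$, and $T_m$ is convolution with a finite measure by Wendel's theorem.
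\end{remark}

\subsection{Functions of the sublaplacian}
Write $G(\sL)f=f*K_G$. Let $K_G^{(d)}$ be the kernel of $G(\sqrt{-\Delta})$ on $\R^d$, regarded also as a function of the radius. We use the following standard facts, see \cite{Hu,Me,MS}. If $G$ is an even Schwartz function, then $K_G$ is a Schwartz function depending continuously on $G$. It is radial in $z$, and
\begin{equation}\label{basic}
\int_\R K_G(z,t)\,dt=K_G^{(2n)}(z),\qquad\|K_G\|_2^2=c\int_0^\infty|G(\lambda)|^2\lambda^{Q-1}d\lambda .
\end{equation}
The operator $\cos(\tau\sL)$ propagates supports with speed one. Thus $K_G$ is supported in $\overline B(0,r)$ when $\check G$ is supported in $[-r,r]$. The next result is \cite[Theorem 1.2]{MS}.

\begin{theorem}[M\"uller--Seeger]\label{MS}
For $\tau>0$ and $R\geq1$, the operator $\eta(R^{-1}\tau\sL)e^{\pm i\tau\sL}$ has norm $O(R^n)$ on $L^1(\He^n)$.
\end{theorem}

It follows that for every even Schwartz function $S$,
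\begin{equation}\label{MS2}
\|S(2^{-j}\sL)\cos(\tau\sL)\|_{L^1\to L^1}\lesssim(1+2^j|\tau|)^n .
\end{equation}
To see this we may take $j=0$ and $\tau\geq1$. Write $1=\eta_0(\tau\lambda)+\sum_{i\geq1}\eta(2^{-i}\tau\lambda)$, where $\eta_0\in C_c^\infty$. The first term contributes $O(1)$. By Theorem \ref{MS} and the decay of $S$, the $i$th term contributes $O(2^{in}(1+2^i/\tau)^{-n-1})$.

\section{Necessity of the condition}\label{sec-nec}

In this section $n\geq1$. We first bound the $L^1$ norm of a kernel from below. The contour deformation in the proof is the classical one, see \cite{Ga,GHK}.

\begin{lemma}\label{lower}
If $F\in C_c^\infty(\R\setminus\{0\})$ is even, then $\int_\R|\tau^i\kappa^{(i)}(\tau)|\,d\tau\lesssim\|K_F\|_1$ for $0\leq i\leq n$.
\end{lemma}

\begin{proof}
Put $\rho=|z|$, $v=4t/\rho^2$ and $\Phi_v(\mu)=\mu\coth\mu+iv\mu$. The heat kernel is
$$p_s(z,t)=c\,s^{-n-1}\int_\R\Big(\frac{\mu}{\sinh\mu}\Big)^ne^{-\rho^2\Phi_v(\mu)/4s}\,d\mu .$$
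Consider $a^{-1}\operatorname{Im}\Phi_v(a+i\langle a\rangle b)$ for $a\in\R$ and small $b,v$, where $\langle a\rangle=(1+a^2)^{1/2}$. This function is smooth with bounded derivatives, is even in $a$, and vanishes when $b=v=0$. Its $b$-derivative there is $\langle a\rangle\Phi_0'(a)/a\approx1$. By the implicit function theorem, for $|v|\leq v_0$ we can move the contour, without meeting poles, to a curve $a+i\langle a\rangle b(a,v)$ on which $\Phi_v$ is real.

Along this curve $\Phi_v$ is even in $a$. It is smoothly close to $a\coth a$ on compact sets, and equals $(1+v^2)|a|$ up to exponentially small terms at infinity. So it has the form $D_v^2+w^2$, where $D_v\approx1$ and $a\mapsto w$ is a diffeomorphism of $\R$. Taking $w$ as the variable of integration, we get
\begin{equation}\label{rep}
K_F(z,t)=\int_\R A_v(w)\,K_F^{(2n+2)}\big(\rho\sqrt{D_v^2+w^2}\big)\,dw
\end{equation}
for $F(\lambda)=e^{-s\lambda^2}$. Here the $A_v$ form a bounded set of Schwartz functions, which we may take to be even, and $|A_v(0)|\approx1$. Both sides of \eqref{rep} are continuous in the norm $\sup e^{\lambda^2}|F(\lambda)|$. By the Stone--Weierstrass theorem, \eqref{rep} holds for our $F$.

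Write $A_v(w)=A_v(0)+wB_v(w)$, $r=\rho D_v$, $y=\rho w$ and $R=(r^2+y^2)^{1/2}$. Euclidean radial kernels satisfy
$$\int_\R K_F^{(2n+2)}(R)\,dy=K_F^{(2n+1)}(r),\qquad 2\pi yK_F^{(2n+2)}(R)=-\partial_yK_F^{(2n)}(R).$$
Since $B_v'$ is bounded, an integration by parts in \eqref{rep} gives
$$|K_F^{(2n+1)}(r)|\lesssim\rho\,|K_F(z,t)|+\rho^{-2}\int_\R|K_F^{(2n)}(R)|\,dy .$$
Integrate against $\rho^{2n}d\rho\,dv$ over $|v|\leq v_0$, noting that $dz\,dt=c\rho^{2n+1}d\rho\,dv$ for radial functions. By \eqref{basic},
$$\|K_F^{(2n+1)}\|_{L^1(\R^{2n+1})}\lesssim\|K_F\|_1+\|K_F^{(2n)}\|_{L^1(\R^{2n})}\leq2\|K_F\|_1 .$$
The kernels $K_F^{(2b+1)}=(-(2\pi\tau)^{-1}\partial_\tau)^b\kappa$, $b\leq n$, are marginals of $K_F^{(2n+1)}$ and obey the same bound. Finally, $\tau^i\kappa^{(i)}$ is a linear combination of the functions $\tau^{2b}K_F^{(2b+1)}$, $b\leq i$.
\end{proof}

\begin{proposition}\label{nec}
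For all $n,N\geq1$ we have $[F]\lesssim\|F\|_{\mathcal M_N}$.
\end{proposition}

\begin{proof}
Let $\|F\|_{\mathcal M_N}\leq1$. The defining inequality extends to Schwartz functions. Averaging $F$ over dilations does not increase $\|F\|_{\mathcal M_N}$, and $[\,\cdot\,]$ is weak$^*$ lower semicontinuous. So we may assume that $F$ is smooth away from $0$.

Testing on $K_\eta$ gives $\|\nabla^NK_{F\eta}\|_1\lesssim1$. As $K_{F\eta}=\cL^NK_{F\eta}*K$ for a fixed Schwartz function $K$, we get $\|K_{F\eta}\|_1\lesssim1$. Lemma \ref{lower} and Bernstein's inequality now give $\int|\kappa_0^{(n)}|(1+|\tau|)^n\lesssim1$. The same bound holds for $\kappa_0$, which is the convolution of $\kappa_0^{(n)}$ with a fixed Schwartz function. By dilation invariance, the second term in \eqref{norm} is bounded.

Next let $\widehat g\in C_c^\infty(\R\setminus\{0\})$. Take $\zeta\in C_c^\infty(\He^n)$ with $\zeta(0)=1$, and put $f_R=g(z_1)\,\zeta\circ\delta_{1/R}$. If $K$ is a Schwartz function with marginal $\overline K$ on the $z_1$-axis, the mean value theorem gives
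$$\|f_R*K-(g*\overline K)(z_1)\,\zeta\circ\delta_{1/R}\|_1=O(R^{Q-2}).$$
Hence $R^{1-Q}\|f_R*K\|_1\to c\|g*\overline K\|_1$, with $c>0$ depending only on $\zeta$. The marginal of $X_IK$ is $\overline K^{(N)}$ if $I=(1,\dots,1)$, and zero otherwise. Test the multiplier inequality on $\chi(\sL)f_R$, where $\chi\in C_c^\infty(\R\setminus\{0\})$ is even and equals $1$ on the support of $\widehat g$. This gives $\|\kappa*g^{(N)}\|_1\leq\|g^{(N)}\|_1$. Choose $g^{(N)}$ with Fourier transform $\eta_0(\lambda/A)-\eta_0(A\lambda)$ and let $A\to\infty$. We conclude that $\|\kappa\|_{M(\R)}\lesssim1$.
\end{proof}

\section{Approximation of sets by vertical half-spaces}\label{sec-geo}

Let $\mathcal H$ consist of $\emptyset$, $\He^n$ and the vertical half-spaces $H=\{\ell_H<0\}$, where $\ell_H(z,t)=\nu\cdot z-c$ and $|\nu|=1$. Put $d_H=|\ell_H|$, and $d_H=\infty$ in the two trivial cases. The \emph{excess} of a measurable set $E$ is
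$$e_E(x,r)=\min_{H\in\mathcal H}\ r^{-Q}\int_{B(x,r)\cap(E\triangle H)}\min(1,d_H/r).$$
In this section we prove the following.

\begin{theorem}\label{geo}
Let $n\geq2$. For every set $E$ of finite perimeter,
$$\sum_{k\in\Z}2^k\int_{\He^n}e_E(x,2^{-k})\,dx\lesssim P(E).$$
\end{theorem}

\subsection{Non-monotonicity}
Let $f=\one_E$. For $v\in\R^{2n}$ put $\nm_E(x,v)=1$ if $f(xv)=f(xv^{-1})\neq f(x)$, and $\nm_E(x,v)=0$ otherwise. Then
\begin{equation}\label{triple}
|f(xv)-f(x)|+|f(xv^{-1})-f(x)|=|f(xv)-f(xv^{-1})|+2\nm_E(x,v).
\end{equation}
For $\Omega\subset\He^n$ define
$$D_k(\Omega)=2^k\fint_{|v|\leq2^{-k}}\int_\Omega|f(xv)-f(x)|\,dx\,dv,\qquad
\NM_k(\Omega)=2^k\fint_{|v|\leq2^{-k}}\int_\Omega\nm_E\,dx\,dv .$$
If $\Omega'$ is the $2^{-k}$-neighbourhood of $\Omega$, then \eqref{triple} gives
\begin{equation}\label{tele}
D_k(\Omega)\leq D_{k-1}(\Omega')+\NM_k(\Omega),
\end{equation}
with equality for $\Omega=\He^n$. Since $D_k(\He^n)\leq P(E)$, we get
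\begin{equation}\label{NMsum}
\sum_{k\in\Z}\NM_k(\He^n)\leq P(E).
\end{equation}
Some convolution power of the uniform measure on the horizontal unit disc has a density bounded below on $B(0,40)$. Hence, for any ball $B$ of radius $2^{-k}$,
\begin{equation}\label{poinc}
\min(|20B\cap E|,|20B\setminus E|)\lesssim2^{-k}D_k(CB).
\end{equation}

A measurable subset of $\R$ which contains the midpoint of almost every pair of its points is an interval up to a null set. So if $\nm_E=0$ almost everywhere, then $E$ is \emph{monotone}: almost every horizontal line meets it, up to a null set, in a half-line, the whole line or the empty set. We use the following result \cite[Proposition 65]{NY}, which rests on the case $n=1$ in \cite{CK}.

\begin{theorem}[Cheeger--Kleiner, Naor--Young]\label{mono}
Up to a null set, a monotone subset of $\He^n$ is empty, or all of $\He^n$, or a Euclidean half-space of $\R^{2n+1}$.
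\end{theorem}

\subsection{Stretching the normal direction}
Let $z''$ be $z$ with the coordinates $z_1$ and $z_{n+1}$ replaced by $0$. For $0\leq\vep\leq1$, let $G_\vep$ be the group obtained by replacing $\omega$ with
$$\omega_\vep(z,w)=\vep(z_{n+1}w_1-z_1w_{n+1})+\omega(z'',w'').$$
For $\vep>0$ the map $z_1\mapsto z_1/\vep$ is an isomorphism of $\He^n$ onto $G_\vep$. The group $G_0$ is the direct product $\R\times W$, where $W$ is the subgroup $\{z_1=0\}$ of $\He^n$. The definition of $\nm_E$ and the identity \eqref{triple} make sense in each $G_\vep$.

Let $\mu_h$ be the uniform probability measure on the horizontal cube $[-h,h]^{2n}$. In $G_\vep$ we have $vv'=(z,\frac12\omega_\vep(v,z))$ with $z=v+v'$. For fixed $z$, the vector $v$ is uniformly distributed in a box, and the last coordinate is a linear function of $v$ with gradient of length at least $|z''|/2$. So $\mu_h*\mu_h$ has a density $k_{h,\vep}\leq C_h/|z''|$, supported in a compact set independent of $\vep$. As $2n-2\geq2$, these densities are bounded in $L^{3/2}$ for fixed $h$. By dominated convergence they depend continuously on $\vep\in[0,1]$ in $L^1$.

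\begin{lemma}\label{compact}
Let $\vep_i\to\vep$ and $A_i\subset G_{\vep_i}$, and suppose that $\nm_{A_i}\to0$ in $L^1_{\rm loc}(dx\,dv)$. Then a subsequence converges in $L^1_{\rm loc}$ to a set $A\subset G_\vep$, and for every $v$ we have $\nm_A(\cdot,v)=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\Omega$ be compact and $h=2^{-l}$. Iterating \eqref{triple} $l$ times, as in \eqref{tele}, gives
$$\int\!\!\int_\Omega|\one_{A_i}(xv)-\one_{A_i}(x)|\,dx\,d\mu_h(v)\leq C_\Omega h+o(1).$$
Therefore $\|\one_{A_i}-\one_{A_i}*k_{h,\vep_i}\|_{L^1(\Omega)}\leq C'_\Omega h+o(1)$. For fixed $h$ the functions $\one_{A_i}*k_{h,\vep_i}$ are equicontinuous on $\Omega$. This proves compactness. In the limit $\nm_A=0$ almost everywhere, and $\int_\Omega\nm_A(x,v)\,dx$ is continuous in $v$.
\end{proof}

The next lemma shows that little of the excess is carried by points far from the hyperplane.

\begin{lemma}\label{tail}
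Suppose that $H\in\mathcal H$ and $\int_{B(0,1)\cap(E\triangle H)}\min(1,d_H)\leq\vep^2$. Then for $1\leq K\leq1/\vep$,
$$\int_{B(0,1/2)\cap(E\triangle H)\cap\{d_H\geq K\vep\}}\min(1,d_H)\lesssim K^{-1/3}\vep^2+\int_{B(0,1)}\int_{|v|\leq1}\nm_E\,dv\,dx .$$
\end{lemma}

\begin{proof}
After a unitary rotation, $d_H$ depends only on $z_1$. For dyadic $\sigma\leq1$, let $S_\sigma$ be the part of $B(0,1/2)\cap(E\triangle H)$ where $\sigma\leq\min(1,d_H)<2\sigma$. Let $S'_\sigma$ be the part of $B(0,1)\cap(E\triangle H)$ where $d_H\geq\sigma/2$. Then $|S'_\sigma|\leq2\vep^2/\sigma$.

Take $h=1/(8n)$, and let $\mu$ be the measure on $\He^n$ which corresponds to $\mu_h$ on $G_\sigma$. If $x\in S_\sigma$ and $v\in\operatorname{supp}\mu$, then either $\nm_E(x,v)=1$ or one of the points $xv^{\pm1}$ lies in $S'_\sigma$. With $u=\one_{S'_\sigma}$ we get
$$|S_\sigma|\lesssim\sigma^{-1}\int_{S_\sigma}\int_{|v|\leq1}\nm_E+\langle u*\mu,u\rangle .$$
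By the symmetry of $\mu$ and the $L^{3/2}$ bound for $k_{h,\sigma}$,
$$\langle u*\mu,u\rangle\leq\|u\|_2\,\langle u*\mu*\mu,u\rangle^{1/2}\lesssim|S'_\sigma|\,(|S'_\sigma|/\sigma)^{1/6}\lesssim\sigma^{-1}\vep^2(\vep/\sigma)^{1/3}.$$
Multiply by $\sigma$ and sum over $\sigma\geq K\vep/2$, noting that the sets $S_\sigma$ are disjoint.
\end{proof}

\subsection{Decay of the excess}

\begin{proposition}\label{decay}
There are a dyadic number $\theta<1$ and a constant $C$ such that for all measurable $E$,
$$\theta^{-1}\fint_{B(0,1/40)}e_E(y,\theta)\,dy\leq\tfrac12\,e_E(0,1)+C\int_{B(0,C)}\int_{|v|\leq C}\nm_E\,dv\,dx .$$
\end{proposition}

\begin{proof}
Let $\theta\leq1/40$ be small, depending only on $n$, and suppose that $E_i$ violates the inequality with $C=i$. Put $\vep_i^2=e_{E_i}(0,1)$ and let $H_i$ be a minimiser. Whenever $B(y,\theta)\subset B(0,1)$,
\begin{equation}\label{crude}
e_{E_i}(y,\theta)\leq\theta^{-Q-1}\vep_i^2 .
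\end{equation}
So $\vep_i>0$, and the integral of $\nm_{E_i}$ over any compact set is $o(\vep_i^2)$. After passing to a subsequence there are three cases.

\smallskip\noindent\emph{Case 1: $\vep_i$ is bounded below.} By Lemma \ref{compact} in $G_1$ and Theorem \ref{mono}, the sets $E_i$ converge to some $A=\{\ell<0\}$ with
$$\theta^{-1}\fint_{B(0,1/40)}e_A(y,\theta)\,dy\geq\tfrac12e_A(0,1)>0 .$$
Here $\ell=\nu\cdot z+bt-c$ with $|\nu|+|b|=1$, and $\partial A$ meets $B(0,1/20)$.

Let $g$ be a central element at distance $1/2$ from $0$. The set $\Sigma$ of those $x\in B(0,1/2)$ for which exactly one of $x$, $xg$ lies in $A$ has measure $\gtrsim|b|$. For $x\in\Sigma$ and $H\in\mathcal H$, one of these two points lies in $A\triangle H$, and $d_H$ is the same at both. Since $\int_\Sigma\min(1,d_H)\gtrsim|\Sigma|^2$, we get $e_A(0,1)\gtrsim b^2$.

On the other hand, $\ell(y\,(z,t))=\ell(y)+\nabla\ell(y)\cdot z+bt$. Put $\sigma(y)=|\nabla\ell(y)|+|b|\theta$, so that $\theta\lesssim\sigma\lesssim1$ on $B(0,1/40)$. Comparison with the set obtained by dropping the term $bt$ gives $e_A(y,\theta)\lesssim b^2\theta^2/\sigma(y)^2$. Moreover $e_A(y,\theta)=0$ unless $|\ell(y)|\lesssim\theta\sigma(y)$. Summing over the dyadic values of $\sigma$, we obtain
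$$\theta^{-1}\fint_{B(0,1/40)}e_A(y,\theta)\,dy\lesssim\sum_{\sigma\gtrsim\theta}b^2\theta^2/\sigma\lesssim\theta\,e_A(0,1).$$
This is a contradiction for small $\theta$.

\smallskip\noindent\emph{Case 2: $\vep_i\to0$ and $d_{H_i}(0)\geq3/40$.} Now $d_{H_i}\geq1/40$ on $B(0,1/20)$. Lemma \ref{tail} shows that $e_{E_i}(y,\theta)=o(\vep_i^2)$ uniformly on $B(0,1/40)$, again a contradiction.

\smallskip\noindent\emph{Case 3: $\vep_i\to0$ and $d_{H_i}(0)<3/40$.} Translate by at most $3/40$ and rotate, so that $H_i=\{z_1<0\}$. The ball over which we average is then contained in $B(0,1/10)$. Let $A_i$ be the image of $E_i$ in $G_{\vep_i}$. The stretching multiplies the measure $dx\,dv$ by $\vep_i^{-2}$, so Lemma \ref{compact} applies and gives a limit $A\subset\R\times W$.

Put $\Omega=W\cap B(0,1/2)$. By Fatou's lemma, the integral of $|z_1|$ over $(\R\times\Omega)\cap(A\triangle\{z_1<0\})$ is at most $1$. Using $\nm_A(\cdot,v)=0$ for $v$ along the first axis, we see that over $\Omega$ the set $A$ is a subgraph $\{z_1<\phi(w)\}$ with $\int_\Omega\phi^2\leq2$. Now fix a horizontal $v'\in W$ and use $v=(v_1,v')$ for all rational $v_1$. We find that
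$$\phi(wv')+\phi(wv'^{-1})=2\phi(w)$$
for almost every $w$ such that the three points lie in $\Omega$. Hence $\sum_{a\geq2}X_a^2\phi=0$ in $\Omega$. As $n\geq2$, this operator is hypoelliptic on $W$, and the $C^2$ norm of $\phi$ on $W\cap B(0,1/4)$ is bounded by a constant depending only on $n$.

Let $y\in B(0,1/10)$. If $|z_1(y)|>2\theta$, then $e_{E_i}(y,\theta)=o(\vep_i^2)$ by Lemma \ref{tail}. Otherwise $B(y,\theta)\subset B'=B(y',3\theta)\subset B(0,1/4)$ for some $y'\in W$. By Taylor's formula there is an affine function $\ell$ of $z_2,\dots,z_{2n}$ with $|\phi-\ell|\lesssim\theta^2$ on $W\cap B'$. We compare $E_i$ with $H_i'=\{z_1<\vep_i\ell\}$. Use the convergence of $A_i$ where $|z_1|\leq K\vep_i$ and Lemma \ref{tail} elsewhere, and then let $K\to\infty$. This gives
$$\limsup_i\ \vep_i^{-2}\int_{B'\cap(E_i\triangle H_i')}d_{H_i'}\leq\frac12\int_{W\cap\overline{B'}}(\phi-\ell)^2\lesssim\theta^{Q+3}.$$
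So $\limsup_i\vep_i^{-2}e_{E_i}(y,\theta)\lesssim\theta^2$, and the points $y$ in question form a set of measure $O(\theta)$. By \eqref{crude} and Fatou's lemma, the left side of the asserted inequality is at most $(C_n\theta^2+o(1))\vep_i^2$. This is a contradiction for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
Let $\mathcal E_k$ be the $k$th term of the series. By \eqref{poinc}, $\mathcal E_k\lesssim P(E)$. Translating, dilating and integrating Proposition \ref{decay}, we find fixed integers $a,b\geq1$ such that $\mathcal E_{k+a}\leq\frac12\mathcal E_k+C\NM_{k-b}(\He^n)$. Sum over a finite interval of $k$, use \eqref{NMsum}, and absorb the first term on the right. The $a$ end terms which remain are $O(P(E))$.
\end{proof}

\subsection{A discrete form}
Fix a bounded set $E$ of finite perimeter. For each $k\in\Z$ choose a maximal $2^{-k}$-separated set $\cP_k$; points of different levels are regarded as distinct. For $p\in\cP_k$ put $r_p=2^{-k}$ and $B_p=B(p,r_p)$. Let $(\varphi_p)_{p\in\cP_k}$ be a smooth partition of unity with $\operatorname{supp}\varphi_p\subset2B_p$ and $|X_I\varphi_p|\lesssim_Ir_p^{-|I|}$. Choose $H_p\in\mathcal H$ minimising
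$$\beta_p^2=r_p^{-Q}\int_{20B_p\cap(E\triangle H_p)}\min(1,d_{H_p}/r_p).$$
Since $\beta_p^2\lesssim e_E(x,32r_p)$ for $x\in B_p$, Theorem \ref{geo} gives
\begin{equation}\label{beta}
\sum_{k\in\Z}\mathcal B_k\lesssim P(E),\qquad\text{where }\ \mathcal B_k=\sum_{p\in\cP_k}\beta_p^2r_p^{Q-1}.
\end{equation}
Neighbouring half-spaces are compared by means of the next lemma.

\begin{lemma}\label{planes}
Suppose that $\int_{B(x,4r)\cap(E\triangle H)}\min(r,d_H)\leq\beta^2r^{Q+1}$, and that the same holds for $H'$.
\begin{enumerate}
\item On $B(x,3r)\cap(H\triangle H')$ we have $\min(r,d_H)+\min(r,d_{H'})\lesssim\beta r$.
\item If $\beta$ is small enough and $d_H(x)\leq r$, then $H'$ is non-trivial and $|\ell_H-\ell_{H'}|\lesssim\beta r$ on $B(x,r)$. In particular the normals differ by $O(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral of $\min(r,d_H,d_{H'})$ over $B(x,4r)\cap(H\triangle H')$ is at most $2\beta^2r^{Q+1}$. Let $y\in B(x,3r)\cap H\setminus H'$ and $\sigma=\min(r,d_H(y))$. Move $y$ horizontally by $\sigma/2$, straight away from $H'$, to a point $y'$. Both distances are at least $\sigma/2$ at $y'$. Consider the points of $B(y',r/2)$ at which $\ell_H$ differs from $\ell_H(y')$ by at most $\sigma/4$ and $\ell_{H'}\geq\ell_{H'}(y')$. (Drop any step or condition which refers to a trivial element of $\mathcal H$.) They form a subset of $H\setminus H'$ of measure $\gtrsim\sigma r^{Q-1}$ on which both distances are at least $\sigma/4$. So $\sigma\lesssim\beta r$, and (1) follows by symmetry.

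In (2), the sets $H$ and $H'$ agree in $B(x,3r)$ outside a slab $\{d_H\leq C\beta r\}$. Hence $H'$ is non-trivial, has the same orientation as $H$, and $\ell_{H'}=O(\beta r)$ on $\partial H\cap B(x,2r)$. The claim follows because $\ell_H$ and $\ell_{H'}$ are affine with unit gradients.
\end{proof}

\section{Estimates for waves and spherical means}\label{sec-wave}

\subsection{Waves issuing from a nearly flat boundary}
Write $\nabla_\perp=(X_2,\dots,X_{2n})$. A wave whose data lie near $\{z_1=0\}$ and vary slowly along this hyperplane should stay near the hyperplanes $\{z_1=\pm\tau\}$. The following lemma makes this precise.

\begin{lemma}\label{energy}
Let $g\in C_c^\infty(B(0,20))$, $|\tau|\leq3$ and $0<\gamma\leq1$. Then
$$\|\nabla\cos(\tau\sL)g\|_1\lesssim\gamma^{1/2}\|\nabla g\|_2+\gamma^{-1/2}\|z_1\nabla g\|_2+\log(2/\gamma)\big(\|\nabla_\perp g\|_2+\|Tg\|_2\big).$$
\end{lemma}

\begin{proof}
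We may assume that $g$ is real. Put $u=\cos(\tau\sL)g$ and $D=\|\nabla_\perp g\|_2+\|Tg\|_2$. The fields $\tilde X_i$ and $T$ commute with $\cos(\tau\sL)$, and $u$ is supported in a fixed ball. So $X_i=\tilde X_i\pm z_{i'}T$ gives $\|\nabla_\perp u\|_2+\|Tu\|_2\lesssim D$ for $|\tau|\leq3$. It remains to estimate $X_1u$, and for this it is enough to estimate $(\partial_\tau\mp X_1)u$. The two signs are treated alike.

Let $w=(\partial_\tau-X_1)u$, so that $(\partial_\tau+X_1)w=\sum_{i\geq2}X_i^2u$. Let $b$ be a Lipschitz function of $z_1-\tau$. It is annihilated by $\partial_\tau+X_1$ and by $\nabla_\perp$. Multiplying the equation by $bw$ and integrating by parts, we obtain
$$\frac{d}{d\tau}\,\frac12\int b\,(w^2+|\nabla_\perp u|^2)=-\int b'\,|\nabla_\perp u|^2+\int b\,Tu\,X_{n+1}u .$$
The last term comes from $[X_1,X_{n+1}]=-T$. The choice $b(s)=\min(1,s^2/\sigma^2)$, with $\sigma\lesssim1$, gives
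$$\|w\|_{L^2(|z_1-\tau|\geq\sigma)}\lesssim\sigma^{-1}\|z_1\nabla g\|_2+\sigma^{-1/2}D .$$
Also $\|w\|_2\lesssim\|\nabla g\|_2$ by conservation of energy. Apply the Cauchy--Schwarz inequality on the slab $\{|z_1-\tau|\leq\gamma\}$ and on the dyadic slabs $\{|z_1-\tau|\approx\sigma\}$, $\gamma\leq\sigma\lesssim1$, and add.
\end{proof}

For $p\in\cP_k$ and $l\geq0$, define
$$\beta_l(p)^2=2^{-l(Q-1)}\sum_{q\in\cP_{k+l}\cap20B_p}\beta_q^2,\qquad w_{l,m}=2^{-l/4}+2^{-|l-m/2|/2}.$$

\begin{proposition}\label{flat}
Let $\psi\in C_c^\infty(B(0,1))$, $p\in\cP_k$, $m\geq1$ and $|\tau|\leq3r_p$. Then
$$\big\|\nabla\cos(\tau\sL)\big((\one_E-\one_{H_p})*\psi_{k+m}\big)\big\|_{L^1(2B_p)}\lesssim r_p^{Q-1}\,2^m\sum_{l\geq0}w_{l,m}\,\beta_l(p).$$
\end{proposition}

\begin{proof}
We may take $k=0$. If $\partial H_p$ meets $10B_p$, we translate and rotate so that $H_p=\{z_1<0\}$ and $d(p,0)\leq10$. Otherwise we arrange that $p=0$. Write $M=2^m$, $\beta_l=\beta_l(p)$, $\bar\beta_l=\beta_l+\beta_{l-1}$ and $\beta_l^*=\sum_{i\leq l}\beta_i$. By finite propagation speed we may multiply $\one_E-\one_{H_p}$ by a cut-off $\zeta\in C_c^\infty(7B_p)$ equal to $1$ on $6B_p$.

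\smallskip\noindent\emph{Step 1: decomposition.} Put $f_0=\one_{H_p}$, and $f_l=\sum_{q\in\cP_l}\varphi_q\one_{H_q}$ for $l\geq1$. Chebyshev's inequality gives $|2B_q\cap(E\triangle H_q)|\lesssim\beta_qr_q^Q$, so $\|\zeta(f_l-\one_E)\|_1\lesssim2^{-l/2}\beta_l\to0$. It is therefore enough to sum the estimates for
$$g_l=\big(\zeta(f_l-f_{l-1})\big)*\psi_m,\qquad l\geq1 .$$
Fix $l$ and put $r=2^{-l}$. The function $\zeta(f_l-f_{l-1})$ is a sum of boundedly overlapping pieces
$$h=\zeta\varphi_q\varphi_{q'}(\one_{H_q}-\one_{H_{q'}}),\qquad q\in\cP_l,\ q'\in\cP_{l-1}.$$
When $l=1$ we take only $q'=p$ and omit $\varphi_{q'}$. For a non-zero piece let $Z=\{h\neq0\}$ and
$$\beta=\beta_q+\beta_{q'},\qquad b=\beta_p+\sum_{i=1}^l\ \sum_{u\in\cP_i,\ d(u,q)\leq4r_u}\beta_u .$$
By Lemma \ref{planes}(1), $Z$ lies in the intersection of $2B_q$ with a vertical slab of width $O(\beta r)$.

We claim that $|z_1|\lesssim b$ on $Z$, and that the normals of $H_q$ and $H_{q'}$, when they exist, are within $O(b)$ of the first coordinate vector. This is trivial unless $b$ is small. In that case take $x\in Z$ and a chain $q_l=q$, $q_{l-1}=q',\dots,q_0=p$, with $q_i\in\cP_i$ and $x\in2B_{q_i}$ for $i\geq1$. We have $d_{H_q}(x)\lesssim\beta r$. Applying Lemma \ref{planes}(2) successively along the chain, we find that all $H_{q_i}$ are non-trivial, that $d_{H_{q_i}}(x)\lesssim b2^{-i}$, and that consecutive normals differ by $O(\beta_{q_i}+\beta_{q_{i-1}})$. In particular $\partial H_p$ meets $10B_p$, and the claim follows.

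A point of $\cP_i$ enters $b$ for $O(2^{(l-i)Q})$ pieces. So, summing over the pieces,
\begin{equation}\label{sums}
\Big(\sum\beta^2r^{Q-1}\Big)^{1/2}\lesssim\bar\beta_l,\qquad\Big(\sum b^2r^{Q-1}\Big)^{1/2}\lesssim2^{l/2}\beta_l^* .
\end{equation}

\smallskip\noindent\emph{Step 2: $L^2$ estimates for $l\leq m$.} Put $\Lambda=(Mr^{Q-1})^{1/2}$ and let $\chi\in C_c^\infty(B(0,1))$. If $|u|\leq\one_Z$, then $\|u*\chi_m\|_1\lesssim\beta r^Q$ and $\|u*\chi_m\|_\infty\lesssim M\beta r$, so that $\|u*\chi_m\|_2\lesssim\Lambda\beta r$. In the same way, $\|u*\chi_m\|_2\lesssim\Lambda$ if $u$ is dominated by surface measure on the part of a vertical hyperplane in $2B_q$.

As $T$ annihilates the indicators of vertical half-spaces, $|Th|\lesssim r^{-2}\one_Z$ up to the boundary of the support of the cut-offs. Likewise $X_ih$ is the sum of a term $O(r^{-1}\one_Z)$ and at most two surface terms, whose coefficients are the $i$th components of the normals. Using \eqref{move} and the claim of Step 1, we get
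\begin{gather*}
\|\nabla(h*\psi_m)\|_2\lesssim\Lambda\min(1,M\beta r),\qquad\|T(h*\psi_m)\|_2\lesssim\Lambda\beta/r,\\
\|\nabla_\perp(h*\psi_m)\|_2\lesssim\Lambda\big(b+\beta+\beta/(Mr)\big)\lesssim\Lambda b .
\end{gather*}
Since $|z_1|\lesssim b+1/M$ on the support of $h*\psi_m$, also $\|z_1\nabla(h*\psi_m)\|_2\lesssim\Lambda b$. These supports have bounded overlap because $1/M\leq r$. By \eqref{sums},
\begin{equation}\label{gl}
\begin{gathered}
\|\nabla g_l\|_2\lesssim M^{3/2}2^{-l}\bar\beta_l,\qquad\|Tg_l\|_2\lesssim M^{1/2}2^l\bar\beta_l,\\
\|z_1\nabla g_l\|_2+\|\nabla_\perp g_l\|_2\lesssim M^{1/2}2^{l/2}\beta_l^* .
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: summation.} For $l\leq m/2$ apply Lemma \ref{energy} with $\gamma=\max(2^{3l/2}/M,\,16^l/M^2)$. Then $\log(2/\gamma)\lesssim1+m-2l$, and \eqref{gl} yields
$$\|\nabla\cos(\tau\sL)g_l\|_1\lesssim M\big(2^{-l/4}\beta_l^*+(1+m-2l)\,2^{l-m/2}\bar\beta_l\big).$$
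For $l>m/2$ we simply use $\|\nabla\cos(\tau\sL)g_l\|_1\lesssim\|\nabla g_l\|_2$. When $l\leq m$ this is $O(M2^{m/2-l}\bar\beta_l)$ by \eqref{gl}. When $l>m$ we have $|\nabla(h*\psi_m)|\lesssim M\beta(Mr)^Q\one_{B(q,3/M)}$. The Cauchy--Schwarz inequality then gives
$$\|\nabla g_l\|_2^2\lesssim M^2\sum\beta^2r^Q\lesssim M^22^{-l}\bar\beta_l^2 .$$
Adding these bounds over $l$ proves the proposition.
\end{proof}

\subsection{Spherical means of large radius}
Let $\sigma_\rho$ be the normalised surface measure on $\{(z,0):|z|=\rho\}$. By a \emph{bump} at $q\in\cP_j$ we mean a function $g_q$ supported in $2B_q$ with $|X_Ig_q|\lesssim r_q^{-|I|}$ for $|I|\leq2n+2$.

\begin{lemma}\label{sphere}
Let $g$ be a sum of bumps at $K\geq1$ distinct points of $\cP_0$, supported in a ball of radius $R\geq3$. If $\rho\geq R^{2n+5}$, then
$$\|\cL^ng*\sigma_\rho\|_1\lesssim R^2K^{1/2}\leq R^{-1/2}(R^{Q-1}+K).$$
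\end{lemma}

\begin{proof}
The second inequality holds because $Q-1\geq5$. For the first, centre the ball at $0$. Put $u=\cL^ng$, and let a bar denote integration in the central variable. We have
$$u*\sigma_\rho(z,t)=c\rho^{1-2n}\int_{|\xi-z|=\rho}u\big(\xi,t+\tfrac12\omega(z,\xi)\big)\,dS(\xi).$$
This vanishes unless $||z|-\rho|\leq R$ and $|t|\lesssim R\rho$. Let $e=z/|z|$, and let $e'$ be the unit vector with $\omega(e,\xi)=-e'\cdot\xi$. The vectors $e,e'$ span a complex line. Write $\xi=a_1e+a_2e'+\xi'$ with $\xi'\perp e,e'$, and define the complex Radon transform
$$\mathcal R_e\bar u(a_1,a_2)=\int\bar u(a_1e+a_2e'+\xi')\,d\xi' .$$

On the relevant part of the sphere, $a_1=|z|-\rho+O(R^2/\rho)$ and $dS=(1+O(R^2/\rho^2))\,da_2\,d\xi'$. Replace the variable $a_2$ by $s=t-|z|a_2/2$. Since $|s|\lesssim R^2$, we have $a_2=2t/|z|+O(R^2/\rho)$. The pair $(s,\xi')$ ranges over a set of measure $O(R^{2n})$, and the Euclidean gradient of $u$ is $O(R)$. Hence
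$$u*\sigma_\rho(z,t)=c'\rho^{1-2n}|z|^{-1}\Big(\mathcal R_e\bar u\big(|z|-\rho,\,2t/|z|\big)+O(R^{2n+3}/\rho)\Big),$$
and integration gives
$$\|u*\sigma_\rho\|_1\lesssim\int_{S^{2n-1}}\|\mathcal R_e\bar u\|_{L^1(\R^2)}\,de+R^{2n+5}/\rho .$$
By the Fourier slice theorem and the identity $\bar u=(-\Delta)^n\bar g$,
$$\int_{S^{2n-1}}\|\mathcal R_e\bar u\|_2^2\,de=c\int_{\R^{2n}}|\widehat{\bar u}(\xi)|^2|\xi|^{2-2n}\,d\xi\lesssim\|\bar g\|_2^2+\|\bar u\|_2^2\lesssim R^2\big(\|g\|_2^2+\|u\|_2^2\big)\lesssim R^2K .$$
As $\mathcal R_e\bar u$ is supported in a disc of radius $R$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Sufficiency of the condition}\label{sec-suff}

Until the proof of Theorem \ref{main} is complete we assume that $[F]\leq1$.

\subsection{Decomposition of the multiplier}
We decompose $\kappa$ first in $\tau$ and then in frequency. Put $\kappa^k=\eta(2^k\cdot)\kappa$ and $a_k=\|\kappa^k\|_{M(\R)}$. Then $\sum_ka_k\leq1$ and $F=\kappa(\{0\})+\sum_k\widehat{\kappa^k}$.

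Choose an even Schwartz function $\varrho$ with $\operatorname{supp}\check\varrho\subset[-\frac1{16},\frac1{16}]$, such that $\varrho-1$ vanishes to high order at $0$. Then
$$\Theta(\lambda):=\varrho(\lambda)^8-\varrho(2\lambda)^8=\lambda^{2(N+n+1)}\,\Psi(\lambda)S_1(\lambda)S_2(\lambda)S_4(\lambda),$$
where $S_i(\lambda)=\varrho(\lambda)^i+\varrho(2\lambda)^i$. The function $\Psi$ is even and Schwartz, and vanishes to order at least $n+1$ at $0$. The inverse Fourier transforms of $\Psi$ and of the $S_i$ are supported in $[-\frac12,\frac12]$. For $j>k$ define
$$F_{k,j}=\widehat{\kappa^k}\,\Theta(2^{-j}\cdot),\qquad G_{k,j}=\widehat{\kappa^k}\,(\Psi S_1)(2^{-j}\cdot).$$
Let $a_{k,j}$ be the $L^1$ norm of the inverse Fourier transform of $\widehat{\kappa^k}\,\Psi(2^{-j}\cdot)$, and put $A_{k,j}=2^{n(j-k)}a_{k,j}$. The function $\check G_{k,j}$ is supported in $|\tau|\leq3\cdot2^{-k}$. By \eqref{MS2} and \eqref{basic},
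\begin{equation}\label{G}
\|\check G_{k,j}\|_1\lesssim a_{k,j},\qquad\|K_{G_{k,j}}\|_1\lesssim A_{k,j},\qquad\|K_{G_{k,j}}\|_2\lesssim2^{jQ/2}a_{k,j}.
\end{equation}

\begin{lemma}\label{coef}
We have $a_{k,j}\lesssim a_k$ and $\sup_j\sum_{k<j}A_{k,j}\lesssim1$.
\end{lemma}

\begin{proof}
The first bound is clear. For the second we may take $j=0$, and we insert $\kappa=\sum_i\kappa_i$. A term with $i\geq0$ contributes at most $C\int|\tau|^n|\kappa_i|\lesssim2^{-in}$. For $i<0$, the vanishing of $\Psi$ bounds the contribution by
$$C\sum_{k<0}2^{-nk}\big\|\partial^{n+1}\big(\eta(2^k\cdot)\kappa_i\big)\big\|_1 .$$
Since $\int|\kappa_i^{(b)}|(1+2^i|\tau|)^n\lesssim2^{ib}$, the terms with $k\leq i$ add up to $O(2^i)$. Since $\|\kappa_i^{(b)}\|_\infty\lesssim2^{i(b+1)}$, each term with $i<k<0$ is $O(2^i)$. All these bounds are summable in $i$.
\end{proof}

The fields $X_i$ do not commute with $\cL$, and we must account for this before using the coarea formula. Put $\cL_j=4^{-j}\cL$. Call a family of operators \emph{elementary} if it has the form
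$$V_{k,j}g=\big[X_a\,G_{k,j}(\sL)\,\cL_j^n(g*\psi_j)\big]*\chi_j,$$
where $a$ and $\psi,\chi\in C_c^\infty(B(0,1))$ do not depend on $F,k,j$, and $\int\psi=0$.

\begin{lemma}\label{comm}
Let $I=(i,I')$ be a word of length $N$. Then $X_IF_{k,j}(\sL)=\sum_{|J|=N-1}U^J_{k,j}X_J$, where each $U^J$ is a finite sum of elementary families. On functions independent of $t$, the operator $U^J_{k,j}$ equals $X_iF_{k,j}(\sL)$ if $J=I'$, and vanishes otherwise.
\end{lemma}

\begin{proof}
We have $F_{k,j}(\sL)=Y\cL_j^N$, where
$$Y=S_2(2^{-j}\sL)\,\cL_j\,G_{k,j}(\sL)\,\cL_j^n\,S_4(2^{-j}\sL).$$
Let $D_1,D_2$ be homogeneous left invariant differential operators whose degrees add up to $2N+1$, with $\deg D_2\geq1$. Writing the first factor $\cL$ in $Y$ as $-\sum X_a^2$, we see that $4^{-jN}D_1YD_2$ is a sum of elementary families.

There are homogeneous $P_J$ and $R_J$ with $\cL^N=\sum_JP_JX_J$ and $[\cL^N,X_{I'}]=\sum_JTR_JX_J$. The required identity holds with
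$$U^J_{k,j}=\delta_{JI'}\,X_iF_{k,j}(\sL)+4^{-jN}X_i\big([X_{I'},Y]P_J-YTR_J\big).$$
On functions independent of $t$, all the operators involved act as convolutions on $\R^{2n}$, and $T$ acts as $0$. So the second term vanishes on such functions.
\end{proof}

The main estimate is the following.

\begin{proposition}\label{key}
Let $U$ be one of the families $U^J$. For every bounded set $E$ and every $j_0$,
$$\sum_{k\in\Z}\Big\|\sum_{k<j\leq j_0}U_{k,j}\one_E\Big\|_1\lesssim P(E).$$
\end{proposition}

To prove it, write $P=P(E)$, which we may assume to be finite. Call $p\in\cP_k$ \emph{heavy} if
$$\min(|20B_p\cap E|,|20B_p\setminus E|)>\vep_0r_p^Q,$$
and \emph{light} otherwise. If the constant $\vep_0$ is small enough, then
\begin{equation}\label{light}
\min(|17B_p\cap E|,|17B_p\setminus E|)\lesssim\beta_p^2r_p^Q\qquad\text{for light }p .
\end{equation}
This is clear when $\partial H_p$ misses $18B_p$. Otherwise $20B_p\cap\{d_{H_p}\geq r_p\}$ has measure $\gtrsim r_p^Q$ on each side of $\partial H_p$, and lightness forces $\beta_p\gtrsim1$. We estimate the $k$th term in Proposition \ref{key} separately on the heavy and on the light balls $B_p$, $p\in\cP_k$.

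\subsection{Heavy balls}
By \eqref{poinc}, the sum of $r_p^{Q-1}$ over the heavy points of $\cP_k$ is $O(P)$. On $B_p$ we write $\one_E=\one_{H_p}+(\one_E-\one_{H_p})$.

The sum $\sum_{k<j\leq j_0}F_{k,j}$ telescopes, and its inverse Fourier transform $\gamma_k$ satisfies $\|\gamma_k\|_1\lesssim a_k$. By Lemma \ref{comm} and \eqref{basic}, $|\sum_jU_{k,j}\one_{H_p}|\leq|\gamma_k\circ\ell_{H_p}|$, and the left side vanishes if $H_p$ is trivial. Its integral over $B_p$ is thus $O(a_kr_p^{Q-1})$. These terms add up to $O(P)$.

For the remaining terms, write $G_{k,j}(\sL)=\int\check G_{k,j}(\tau)\cos(\tau\sL)\,d\tau$ and apply Proposition \ref{flat}. By Lemma \ref{coef}, and because $n\geq2$,
$$2^ma_{k,k+m}\lesssim b_{k,m}:=\min(2^ma_k,2^{-m}).$$
The Cauchy--Schwarz inequality bounds the sum of $r_p^{Q-1}\beta_l(p)$ over the heavy points of $\cP_k$ by $C(P\mathcal B_{k+l})^{1/2}$. So the total is at most a constant times
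$$P^{1/2}\sum_{i\in\Z}c_i\,\mathcal B_i^{1/2},\qquad c_i=\sum_{m\geq1}\sum_{l\geq0}w_{l,m}\,b_{i-l,m}.$$
By \eqref{beta} it is enough to show that $\sum c_i^2\lesssim1$.

For the part $2^{-l/4}$ of $w_{l,m}$, this follows from $\sum_mb_{k,m}\lesssim a_k^{1/2}$ and Young's inequality. For the other part, Young's inequality reduces matters to $c_i'=\sum_mb_{i-\lfloor m/2\rfloor,m}$. For numbers $0\leq y_m\leq1$ we have
$$\Big(\sum_m2^{-m}y_m\Big)^2\lesssim S:=\sum_m4^{-m}y_m^{3/2},$$
as one sees by inserting $y_m\leq\min(1,(4^mS)^{2/3})$ on the left. Take $y_m=2^mb_{i-\lfloor m/2\rfloor,m}$ and sum over $i$. This gives
$$\sum_i(c_i')^2\lesssim\sum_k\sum_m4^{-m}\min(4^ma_k,1)^{3/2}\lesssim\sum_ka_k\leq1 .$$
Thus the heavy balls contribute $O(P)$.

\subsection{Light balls}
Let $\Omega_k$ be the union of the light balls of level $k$, and let $V$ be an elementary family. We will show that
\begin{equation}\label{goal}
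\|V_{k,j}\one_E\|_{L^1(\Omega_k)}\lesssim A_{k,j}\Gamma_j,\qquad\text{where }\ \sum_j\Gamma_j\lesssim P
\end{equation}
and $\Gamma_j$ does not depend on $k$. By Lemma \ref{coef}, this will complete the proof of Proposition \ref{key}.

For $q\in\cP_j$, the function $g_q=\varphi_q\,(\one_E*\psi_j)$ is a bump at $q$. Let $\mathcal Q$ be the set of those $q\in\cP_j$ which lie in $6B_p$ for some light $p\in\cP_k$. In view of the supports of the kernels,
\begin{equation}\label{loc}
\|V_{k,j}\one_E\|_{L^1(\Omega_k)}\lesssim2^j\Big\|G_{k,j}(\sL)\,\cL_j^n\sum_{q\in\mathcal Q}g_q\Big\|_1 .
\end{equation}
If $q$ is light, then $g_q$ is $\beta_q^2$ times a bump, by \eqref{light} and $\int\psi=0$. By \eqref{G}, the light points of $\mathcal Q$ contribute $O(A_{k,j}\mathcal B_j)$.

Call $u\in\cP_i$ \emph{terminal} if it is light and $7B_u$ contains a heavy point of $\cP_{i+1}$. Then $\beta_u\gtrsim1$ by \eqref{light}, so that
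\begin{equation}\label{term}
\sum_{u\text{ terminal}}r_u^{Q-1}\lesssim P .
\end{equation}
For a heavy $q\in\mathcal Q$, let $i<j$ be the largest level at which there is a light $u\in\cP_i$ with $q\in6B_u$, and attach $q$ to one such $u$. Then $i\geq k$. For $i<i'\leq j$, a point of $\cP_{i'}$ nearest to $q$ is heavy and lies in $7B_u$. In particular $u$ is terminal.

Put $m=j-i$. By \eqref{poinc} and repeated use of \eqref{tele}, for $1\leq l\leq m$ we have
\begin{equation}\label{count}
\sum_{\substack{q'\in\cP_{i+l}\cap7B_u\\ q'\text{ heavy}}}r_{q'}^{Q-1}\lesssim D_{i+l}(CB_u)\lesssim h_m(u):=r_u^{Q-1}+\sum_{a=1}^m\NM_{i+a}(C'B_u).
\end{equation}

Let $c=(n(2n+5)+1)^{-1}$, $s=\lfloor cm\rfloor$ and $R=3\cdot2^s$. Group the points attached to $u$ according to their nearest point in $\cP_{j-s}$. The sum $g$ of the $K$ bumps in one group is supported in a ball of radius $R2^{-j}$. Being radial in $z$, the kernel $K_{G_{k,j}}$ is a superposition of central translates of the measures $\sigma_\rho$, with total mass $O(A_{k,j})$. To the part where $\rho\geq R^{2n+5}2^{-j}$ we apply Lemma \ref{sphere}, rescaled.

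The rest of the kernel is supported where $|z|\leq R^{2n+5}2^{-j}$ and $|t|\lesssim4^{-k}$. By \eqref{G} and the Cauchy--Schwarz inequality, its $L^1$ norm is at most a constant times
$$a_{k,j}\,2^{j-k}R^{n(2n+5)}\lesssim A_{k,j}\,2^{-m}2^{sn(2n+5)}\leq A_{k,j}2^{-s}.$$
Here we used $n\geq2$ and $m\leq j-k$. Combining the two parts, we get
$$2^j\|G_{k,j}(\sL)\cL_j^ng\|_1\lesssim A_{k,j}\,2^{-s/2}\big(2^{-(j-s)(Q-1)}+K2^{-j(Q-1)}\big).$$
By \eqref{count} with $l=m-s$ and $l=m$, the sum over all groups attached to $u$ is $O(A_{k,j}2^{-cm/2}h_m(u))$. So the first assertion in \eqref{goal} holds with
$$\Gamma_j=\mathcal B_j+\sum_{m\geq1}2^{-cm/2}\sum_{u\in\cP_{j-m}\text{ terminal}}h_m(u).$$
By \eqref{beta}, \eqref{term} and \eqref{NMsum}, $\sum_j\Gamma_j\lesssim P+\sum_m2^{-cm/2}(1+m)P\lesssim P$. This proves \eqref{goal} and Proposition \ref{key}.\qed

\subsection{Proofs of the main theorem and its corollary}

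\begin{proof}[Proof of Theorem \ref{main}]
One inequality is Proposition \ref{nec}. For the other let $[F]\leq1$, and for $j_0>k_0$ consider
$$F^{k_0,j_0}=\kappa(\{0\})+\sum_{|k|\leq k_0}\Big(\widehat{\kappa^k}\,\varrho(2^{-k}\cdot)^8+\sum_{k<j\leq j_0}F_{k,j}\Big).$$
The function $\widehat{\kappa^k}\varrho(2^{-k}\cdot)^8$ is $a_k$ times a dilate of a function from a bounded set of Schwartz functions. By \eqref{move} its $\mathcal M_N$ norm is $O(a_k)$. By Proposition \ref{key} and \eqref{coarea}, $\|\sum_{k,j}U^J_{k,j}g\|_1\lesssim\|\nabla g\|_1$ for $g\in C_c^\infty$. Taking $g=X_Jf$ and using Lemma \ref{comm}, we obtain $\|F^{k_0,j_0}\|_{\mathcal M_N}\lesssim1$.

As $j_0\to\infty$ and then $k_0\to\infty$, these multipliers converge boundedly to $F$ almost everywhere. Hence $\nabla^NF^{k_0,j_0}(\sL)f\to\nabla^NF(\sL)f$ in $L^2$, and Fatou's lemma gives $\|F\|_{\mathcal M_N}\lesssim1$.
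\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the Cauchy--Schwarz inequality and the Plancherel theorem, \eqref{horm} bounds the second term in \eqref{norm}. This proves (1).

For both kinds of multiplier in (2), with $\alpha=1$ for the first, we have
$$\int|\kappa_j|(1+2^j|\tau|)^b\,d\tau\lesssim2^{j\alpha(b-n)},\qquad j\geq0,\quad b\in\{0,n\}.$$
For the wave multiplier this holds because $\kappa_j$ is $2^{-jn}$ times a sum of two $L^1$-normalised Schwartz functions of width $2^{-j}$, centred at $\pm1$. For the others, the $W^{s,2}$ norm of $\eta F(2^j\cdot)$ is $O(2^{j\alpha(s-n-1/2)})$ for every $s\geq0$. One applies the Cauchy--Schwarz inequality separately where $2^j|\tau|\leq2^{j\alpha}$ and where $2^j|\tau|>2^{j\alpha}$. For $j<0$ the corresponding integrals for $F-e^{-\lambda^2}$ decay geometrically. Hence $[F]<\infty$.

By \eqref{MS2}, the low frequency part of $F(\sL)$ is bounded on $L^1$, and the $j$th piece applied to $f$ has $L^1$ norm $O(2^{-j}\|\nabla f\|_1)$ for $j\geq0$. This gives the boundedness on $W^{N,1}$.

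Finally, suppose that the wave multiplier were bounded on $L^1$. Lemma \ref{lower}, applied to $F(\lambda)(\eta_0(\lambda/A)-\eta_0(A\lambda))$ with $A\to\infty$, would show that $\kappa^{(n)}$ is a measure near $\tau=1$. But near that point $\kappa^{(n)}$ is a non-zero multiple of $(\tau-1-i0)^{-1}$ plus an $L^2$ function.
\end{proof}

\section{The first Heisenberg group}\label{sec-one}

In $\He^1$ a vertical plane can be corrugated in the central direction at almost no cost in perimeter. This flexibility also underlies the bumpy surfaces of Naor and Young \cite{NY2}. We use the coordinates $x=z_1$, $y=z_2$, $s=t-xy/2$, in which $X_1=\partial_x$ and $X_2=\partial_y-x\partial_s$.

Fix a non-zero even Schwartz function $\chi$ with $\chi(0)=0$ and $\operatorname{supp}\check\chi\subset[-1,1]$. For a large integer $M$ put
$$F_M(\lambda)=M^{-1}\chi(\lambda/M)\cos\lambda,\qquad\mathcal T_r=F_M(r\sL).$$
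The kernel of $\mathcal T_r$ is smooth and supported in $\overline B(0,2r)$. Let $H=\{x<0\}$ and
$$H'=\{x<\phi(y,s)\},\qquad\phi=M^{-1}\zeta(y,s)\cos Ms,$$
where $\zeta\in C_c^\infty(\R^2)$ equals $1$ on a sufficiently large disc. Then $H'=\Phi(H)$ for a diffeomorphism $\Phi$ which is the identity outside a compact subset of a large ball $B_0$. The ball is centred at $0$ and does not depend on $M$. In $B_0$, the perimeter of $H'$ exceeds that of $H$ by
\begin{equation}\label{cost}
\int\Big(\sqrt{1+(\phi_y-\phi\phi_s)^2}-1\Big)\,dy\,ds\lesssim M^{-2}.
\end{equation}

\begin{lemma}\label{ripple}
The numbers $\Lambda_M=M\|\nabla\mathcal T_1\one_{H'}\|_{L^1(B_0)}$ tend to infinity.
\end{lemma}

\begin{proof}
To compute $\mathcal T_1\one_{H'}$ on the box $|x|\leq3$, $|y|,|s|\leq1$, we may replace $H'$ by $\{Mx<\cos Ms\}$. In the Fourier series of the indicator of this set, the coefficient of $e^{iMs}$ is $f(Mx)$, where $f(x)=\pi^{-1}(1-x^2)_+^{1/2}$. Put $h=1/M$. On functions $u(x)e^{iMs}$ the sublaplacian acts as $h^{-2}\mathcal O$, where $\mathcal O=-h^2\partial_x^2+x^2$. Therefore $\Lambda_M\gtrsim h^{-1/2}\|u_h\|_{L^1(\R)}$, where
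$$u_h=h\partial_x\,\chi(\sqrt{\mathcal O})\cos(\sqrt{\mathcal O}/h)\,\big[h^{-1/2}f(\cdot/h)\big].$$
This function is supported in $[-3,3]$, and $\|u_h\|_2+\|hu_h'\|_2\lesssim1$.

The semiclassical defect measure of $h^{-1/2}f(\cdot/h)$ is $c\,\delta_0(x)\otimes|\widehat f(\xi)|^2d\xi$. We apply Egorov's theorem \cite{Zw}, after approximating $\chi$ by functions in $C_c^\infty(\R\setminus\{0\})$. It shows that the defect measures of the two half-waves $\chi(\sqrt{\mathcal O})e^{\mp i\sqrt{\mathcal O}/h}[h^{-1/2}f(\cdot/h)]$ are the images of $c|\chi\widehat f|^2d\xi$ under
$$\xi\mapsto\big(\pm\xi\sin(1/|\xi|),\ \xi\cos(1/|\xi|)\big).$$
These two curves meet in a countable set, so the two measures are mutually singular. Both coordinates are non-constant analytic functions on each half-line. It follows that $|u_h|^2dx$ converges weakly to a non-zero measure without atoms.

In particular, the $L^2$ norm of $u_h$ on intervals of length $h$ tends uniformly to zero. Together with $\|hu_h'\|_2\lesssim1$, this gives $\|u_h\|_\infty=o(h^{-1/2})$. Hence
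$$h^{-1/2}\|u_h\|_1\geq h^{-1/2}\|u_h\|_2^2/\|u_h\|_\infty\to\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The first assertion is Proposition \ref{nec}. The functions with $[F]<\infty$ form a Banach space on which $\|\cdot\|_{\mathcal M_1}$ is lower semicontinuous. By the uniform boundedness principle, it is enough to find multipliers with $[F]\lesssim1$ and $\|F\|_{\mathcal M_1}\gtrsim\Lambda_M$.

We take $F=\sum_{i=1}^MF_M(r_i\,\cdot)$, where $r_{i+1}\leq r_i/2$. Each summand contributes $O(1/M)$ to $\|\kappa\|_{M(\R)}$. Its contribution to the $j$th integral in \eqref{norm} is $O((1+u)\min(u^2,u^{-2}))$, where $u=2^jr_i/M$. So $[F]\lesssim1$.

We choose the $r_i$ inductively, together with bounded smooth sets $E_i$, starting from a Euclidean ball $E_0$. Given $E_{i-1}$, take a compact part of its boundary which has no characteristic points and carries at least half of the perimeter. Choose a maximal disjoint family of left translates of $\delta_{r_i}(2B_0)$ centred on this part, and let $\Omega_i$ be their union. For small $r_i$ their number is comparable to $r_i^{-3}P(E_{i-1})$. After a translation, a rotation and a dilation, the portion of $E_{i-1}$ in each ball tends smoothly and uniformly to $H\cap2B_0$ as $r_i\to0$. We obtain $E_i$ by applying $\Phi$ in these coordinates in every ball. If $r_i$ is small enough, \eqref{cost} and the definition of $\Lambda_M$ give
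$$P(E_i)=(1+O(M^{-2}))P(E_{i-1}),\qquad\|\nabla\mathcal T_{r_i}\one_{E_i}\|_{L^1(\Omega_i)}\gtrsim\frac{\Lambda_M}{M}P(E_{i-1}).$$
In particular $P(E_i)\approx1$ for $i\leq M$.

Put $E=E_M$. The set $\Omega_i$ and the support of $\nabla\mathcal T_{r_i}\one_E$ lie in the $Cr_i$-neighbourhood $N_i$ of $\partial E_{i-1}$, and $|N_i|\to0$ as $r_i\to0$. Each operator $\nabla\mathcal T_{r_l}$ is bounded on $L^1$ and on $L^\infty$. So if each $r_i$ is small enough in terms of the earlier choices, the following three changes are negligible in the last estimate: replacing $E_i$ by $E$, removing $\bigcup_{l>i}N_l$ from $\Omega_i$, and adding the terms $\nabla\mathcal T_{r_l}\one_E$ with $l<i$. The sets $\Omega_i\setminus\bigcup_{l>i}N_l$ are disjoint, and on the $i$th of them the terms with $l>i$ vanish. Therefore
$$\|\nabla F(\sL)\one_E\|_1\gtrsim\Lambda_M,\qquad P(E)\lesssim1 .$$
Mollifying $\one_E$ on the left gives $\|F\|_{\mathcal M_1}\gtrsim\Lambda_M$, and Lemma \ref{ripple} completes the proof.
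\end{proof}

\begin{remark}
We do not know what should replace \eqref{norm} on $\He^1$, nor whether the condition is sufficient there when $N\geq2$. It would also be interesting to find a corresponding description of the joint spectral multipliers of $\cL$ and $T$.
\end{remark}

\end{document}
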